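\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newtheorem{conjecture}{Conjecture}

\newcommand{\scal}{\mathrm{Sc}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\mc}{\mathcal{H}}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\sff}{II}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Long necks and complete metrics of positive scalar curvature}
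\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a $1$-tame manifold of dimension at least five, one sufficiently long neck of uniformly positive scalar curvature forces the existence of a complete metric of uniformly positive scalar curvature. The required length is optimal. This answers Gromov's compactness question for all such manifolds, and proves his conjecture on the width of collars of punctured manifolds in every dimension $n\geq5$. There is no assumption on spin structures, orientability or the fundamental group. The main step opens a $\mu$-bubble into an infinite neck. It is a metric counterpart of the observation of Kumar and Zhang that $\mu$-bubbles are good boundaries for the APS problem.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Every open manifold of dimension at least two has an incomplete metric of positive scalar curvature (psc), so obstructions to psc on open manifolds are obstructions to completeness. Their proofs, however, seldom use the whole end. Many arguments with Dirac operators or $\mu$-bubbles need only a long neck around a compact set; see \cite{GL83,Gro18,Cec20}. Gromov \cite{Gro23} asked whether this is a general principle. We follow the formulation in \cite{WXY24}, and write $N_R(K)$ for the closed $R$-neighbourhood of $K$.

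\begin{question}[Gromov's compactness question]\label{q:compact}
Suppose that for every compact $K\subset M$ and every $R>0$ there is a metric on $M$ with $\scal\geq1$ for which $N_R(K)$ is compact. Does $M$ admit a complete metric with $\scal\geq1$?
\end{question}

Weinberger, Xie and Yu \cite{WXY24} found counterexamples, coming from a $\varprojlim^1$ index invariant at infinity. They also gave a positive answer for a class of $1$-tame spin manifolds, singled out by an index-theoretic hypothesis on the fundamental groups. We call $M$ \emph{$1$-tame} if it has an exhaustion by compact domains $M_i$ such that the inclusions of $\partial M_i$ and of $\partial M_{i+1}$ into $M_{i+1}\setminus\inte M_i$ are bijective on $\pi_0$ and isomorphisms on $\pi_1$ of each component. The interior of any compact manifold with boundary is an example.

We answer Question \ref{q:compact} positively for all $1$-tame manifolds of dimension at least five. In fact one compact set and one radius suffice. For $\sigma>0$ put
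\[
L_n(\sigma)=2\pi\sqrt{\frac{n-1}{n\sigma}}.
\]

\begin{theorema}\label{thm:A}
Let $M$ be a connected open $1$-tame manifold of dimension $n\geq5$. There is a compact set $K\subset M$ with the following property. If, for some metric on $M$ and some $R>L_n(\sigma)$, the set $N_R(K)$ is compact and has $\scal\geq\sigma$, then $M$ admits a complete metric with $\scal\geq1$.
\end{theorema}

\begin{remark}
If $M$ is the interior of a compact manifold, then $K$ can be the complement of any open collar of the boundary. So the widths of collars of a given compact manifold, over all metrics with $\scal\geq\sigma$, are either at most $L_n(\sigma)$ or unbounded. The constant is optimal (Remark \ref{rem:sharp}), and the theorem is false for $n=4$ (\S\ref{subsec:four}).
\end{remark}

The geometric input is the next result, which has no topological hypothesis.

\begin{theorema}\label{thm:B}
Let $(M,g)$ be a Riemannian manifold of dimension $n\geq3$, not necessarily complete, and let $K\subset M$ be compact and non-empty. Suppose that $R>L_n(\sigma)$, and that $N_R(K)$ is compact and has $\scal_g\geq\sigma$. Then there are an open set $\Omega$ with $K\subset\Omega\subset N_R(K)$ and a proper smooth function $u\colon\Omega\to[0,\infty)$ such that
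\[
\tilde g=(1+|\nabla u|^2)^{-\frac1{n-1}}\,(g+du^2)
\]
has uniformly positive scalar curvature and $\log(1+u)$ is $\tilde g$-Lipschitz. In particular, $\tilde g$ is complete.
\end{theorema}

\subsection{Collars of punctured manifolds}
Let $Y$ be a closed connected $n$-manifold and let $V$ be $Y$ with a small open ball removed. Given a metric on $V$, we say that $V$ has a \emph{collar of width $R$} if there is a non-empty closed set $K\subset V$ such that $\dist(K,\partial V)\geq R$ and $V\setminus K$ is homeomorphic to $S^{n-1}\times[0,1)$. This includes geodesic collars. The following is \cite[\S11.12, Conjecture D$'$]{Gro18}; see also \cite[\S1.1]{Cec20}.

\begin{conjecture}[Gromov]\label{conj:collar}
If $Y$ minus a point admits no complete psc metric, then there is a constant $c$ such that, for every metric on $V$ with $\scal\geq\sigma>0$, every collar has width at most $c/\sqrt\sigma$.
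\end{conjecture}

Cecchini \cite{Cec20} proved this for geodesic collars, with $c=\pi\sqrt{(n-1)/n}$, when $Y$ is spin and its Rosenberg index differs from the index of the untwisted Dirac operator. The difficulty in general is that the hypothesis supplies no obstruction to work with. One has to construct a complete metric from a long collar.

\begin{theorema}\label{thm:C}
Let $n\geq5$, and suppose that $Y$ minus a point admits no complete metric of uniformly positive scalar curvature. Then, for every metric on $V$ with $\scal\geq\sigma>0$, every collar has width at most $L_n(\sigma)$. In particular, Conjecture \ref{conj:collar} holds in all dimensions $n\geq5$.
\end{theorema}

Our constant is twice Cecchini's. We do not know whether it can be halved for all $Y$.

\subsection{Overview of the argument}
A neck longer than $L_n(\sigma)$ contains a $\mu$-bubble $\Sigma$, whose mean curvature may have either sign. Kumar and Zhang \cite{KZ26} observed that $\Sigma$ is nevertheless as good as a mean convex boundary for the APS problem, because its stability compensates for the wrong sign. The APS condition selects the spinors that extend in $L^2$ over the half-cylinder $\Sigma\times[0,\infty)$. Thus, as far as spinors can tell, this half-cylinder can be attached without losing positivity. Our starting point is to ask the same of the metric itself.

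For $n\geq8$ the bubble may be singular, so we never construct it. We construct the half-cylinder directly, as the graph of a function $u$ that blows up inside the neck. Where the graph is steep, it solves the $\mu$-bubble equation up to a small error. The vertical component $\theta$ of its normal is a positive supersolution of the stability operator, and it serves as the conformal factor. Two features of the equation are important. The prescribing function is truncated at low heights, which keeps $K$ inside the domain of $u$. Also, the capillarity term is bounded but strictly increasing in $u$. This keeps the curvature error small and still gives a polynomial lower bound on $\theta$, which is enough for completeness.

We have no control on the topology of the end of $\Omega$. We therefore change $\Omega$ into $M$ by two locally finite families of surgeries of codimension at least three. The first makes the cross-sections of the two ends agree, and the second corrects the blocks between them.

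The use of a capillarity term, of blow-up along cylinders and of a subsequent conformal change comes from the work of Schoen and Yau on the Jang equation \cite{SY81}. Brendle and Wang \cite{BW26} use a capillarity term to avoid regularity theory in high dimensions. For $4\leq n\leq7$, Wang and Zhu \cite{WZ26a} showed by a calibration argument that $\mu$-bubbles bound psc regions with product collars. In the orientable case this gives, in those dimensions, another route to a complete metric near $K$. They applied it to Gromov's conjecture on quadratic decay, and later proved their decay theorem in all dimensions \cite{WZ26b}. Chen \cite{Che26} combined \cite{WZ26a} with surgery to show, for $n=6,7$, that a compact oriented manifold whose interior has a complete uniformly psc metric has a psc metric that is a product near the boundary. The main theorems of these last three papers start from a complete metric, whereas we have to produce one. Our surgery argument is an infinite version of the bordism method of \cite{GL80,RS01}, in the spirit of \cite{CWY20,RW23,Che26}. Our claim of novelty concerns Theorems \ref{thm:A} and \ref{thm:C}, rather than the individual tools.

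\subsection{Dimension four and the punctured $K3$ surface}\label{subsec:four}
We prove Theorem \ref{thm:A} for every \emph{core} $K$ in the sense of Definition \ref{def:core}. A closed ball is a core of $K3\setminus\{p\}$, and it can be surrounded by a round cylinder of any length. Since $K3\setminus\{p\}$ has no complete uniformly psc metric \cite[Theorem A]{KZ26}, this form of the theorem fails for $n=4$.

We do not settle Conjecture \ref{conj:collar} for $n=4$, and we do not discuss $n\leq3$. If $Y^4$ is spin with non-zero signature, the bound $L_4(\sigma)$ does hold for geodesic collars. Indeed, a wider collar gives, by Theorem \ref{thm:B}, a complete uniformly psc metric on the complement of a compact subset of a smooth ball in $Y$. The APS argument of \cite{KZ26} excludes this; see Remark 1.1 there.

\subsection{Organisation}
Section \ref{sec:graph} constructs $u$. Section \ref{sec:metric} estimates the curvature of $\tilde g$ and proves Theorem \ref{thm:B}. Section \ref{sec:surgery} contains the surgery results. Theorems \ref{thm:A} and \ref{thm:C} are proved in Sections \ref{sec:A} and \ref{sec:C}.

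\section{Graphs over $\mu$-bubbles}\label{sec:graph}

Throughout this section and the next, we assume the hypotheses of Theorem \ref{thm:B}.

\subsection{Notation and conventions}
Put $O=\{\dist(\cdot,K)<R\}$. By doubling a compact domain that contains $N_R(K)$ in its interior, we regard a neighbourhood of $N_R(K)$ as part of a closed Riemannian manifold $(N,g)$. Nothing is assumed about the curvature of $N\setminus O$.

For a function $u$ on an open subset of $N$, write
\[
\theta=(1+|\nabla u|^2)^{-1/2},\qquad s=\theta|\nabla u|=\sqrt{1-\theta^2},\qquad \mc[u]=\dv(\theta\nabla u).
\]
The graph of $u$ in $N\times\RR$ has induced metric $\hat g=g+du^2$, and its upward unit normal $\nu$ has vertical component $\theta$. We choose the sign of its second fundamental form so that $\operatorname{tr}\sff=\mc[u]$. Hats refer to $\hat g$, and $\ric$ is the Ricci tensor of $N\times\RR$. The vertical field $\partial_t$ is parallel, so we have the standard identities
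\begin{gather}
|\hat\nabla u|=s,\qquad \hat\Delta u=\theta\,\mc[u],\qquad d\theta=-\sff(\hat\nabla u,\cdot),\label{eq:first}\\
\hat\Delta\theta+\big(|\sff|^2+\ric(\nu,\nu)\big)\theta=-\langle\hat\nabla\mc[u],\hat\nabla u\rangle_{\hat g}.\notag
\end{gather}
Note that $\hat\nabla u=\theta^2\nabla u$. Hence, if $\mc[u]=F(x,u)$ for a function $F(x,t)$, the last identity reads
\begin{equation}\label{eq:jacobi}
-\frac{\hat\Delta\theta}{\theta}=|\sff|^2+\ric(\nu,\nu)+\langle\nabla_xF,\theta\nabla u\rangle_g+\frac{s^2}{\theta}\,\partial_tF.
\end{equation}

\subsection{The prescribing function}
Fix $\ell$ with $L_n(\sigma)<\ell<R$, and put $\sigma_1=4\pi^2(n-1)/(n\ell^2)<\sigma$. The function $\min\{\dist(\cdot,K),R\}$ extends by the constant $R$ to a $1$-Lipschitz function on $N$. Scaling, shifting and smoothing it, we obtain $\rho\in C^\infty(N)$ with
\[
|\nabla\rho|\leq1,\qquad \rho<0\ \text{on }K,\qquad \rho>\ell\ \text{on }N\setminus O.
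\]
Choose $r>0$ below the injectivity radius, so small that closed $r$-balls centred in $K$ lie in $\{\rho<0\}$ and those centred in $N\setminus O$ lie in $\{\rho>\ell\}$. Write $d_p=\dist(\cdot,p)$, and choose $C_0>0$ such that
\begin{equation}\label{eq:C0}
\frac1{2r}\Delta d_p^2\leq C_0\quad\text{on }B_r(p),\ \text{for all }p\in N.
\end{equation}

The usual $\mu$-bubble profile
\[
h_0(y)=\frac{2\pi(n-1)}{n\ell}\cot\frac{\pi y}{\ell},\qquad 0<y<\ell,
\]
satisfies $\frac n{n-1}h_0^2-2|h_0'|=-\sigma_1$. Pick $\delta\in(0,\ell/2)$ with $h_0(\delta)\geq C_0+2$. Pick a smooth map $\psi\colon\RR\to[\delta/2,\ell-\delta/2]$ with $0\leq\psi'\leq1$ that is the identity on $[\delta,\ell-\delta]$. Then $h=h_0\circ\psi\circ\rho$ is smooth on $N$, and
\begin{gather}
\frac n{n-1}h^2-2|\nabla h|\geq-\sigma_1\quad\text{on }N,\label{eq:h}\\
h\geq C_0+2\ \text{ on }\{\rho\leq0\},\qquad h\leq-C_0-2\ \text{ on }\{\rho\geq\ell\}.\label{eq:hends}
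\end{gather}
Next, fix $\varepsilon\in(0,1)$ so small that
\begin{equation}\label{eq:eps}
\sigma_2:=\sigma-\sigma_1-6\varepsilon\|h\|_\infty>0.
\end{equation}
Let $\chi$ be the mollification of $y\mapsto\min\{y,0\}$ by an even non-negative kernel supported in $(-\varepsilon,\varepsilon)$. Then $0\leq\chi'\leq1$, we have $\chi'=0$ on $[\varepsilon,\infty)$, and $\min\{y,0\}-\varepsilon\leq\chi(y)\leq\min\{y,0\}$. For $t>-1$ define
\[
f(x,t)=t+\chi\big(h(x)-t\big)+\frac{\varepsilon t}{1+t}.
\]
The first two terms are a smoothing of $\min\{h(x),t\}$. The following properties are immediate, the first and third for $t\geq0$:
\begin{gather}
|f(x,t)-\min\{h(x),t\}|\leq\varepsilon,\qquad f(x,0)\leq0,\label{eq:f1}\\
\partial_tf\geq\varepsilon(1+t)^{-2},\qquad|\nabla_xf|\leq|\nabla h|,\label{eq:f2}\\
\nabla_xf(x,t)\neq0\ \Longrightarrow\ |f(x,t)-h(x)|\leq2\varepsilon.\label{eq:f3}
\end{gather}
For \eqref{eq:f3}, note that $\nabla_xf\neq0$ forces $t>h-\varepsilon$, and apply \eqref{eq:f1}.

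Our goal in this section is the following solution.

\begin{prop}\label{prop:graph}
There are an open set $\Omega$ with $K\subset\Omega\subset O$, a proper smooth function $u\colon\Omega\to[0,\infty)$ and a constant $c>0$ such that
\[
\mc[u]=f(x,u),\qquad \theta\geq c\,(1+u)^{-2}.
\]
\end{prop}

\subsection{A polynomial gradient estimate}

\begin{lemma}\label{lem:grad}
Let $u\geq0$ be a smooth solution of $\mc[u]=F(x,u)$ on $N$. Suppose that along the graph we have $|F|\leq C_1$, $|\nabla_xF|\leq C_1$ and $\partial_tF\geq\beta(1+u)^{-2}$, with $\beta>0$. Then $\theta\geq c(1+u)^{-2}$, where $c>0$ depends only on $g$, $C_1$ and $\beta$.
\end{lemma}

\begin{proof}
By \eqref{eq:jacobi} and \eqref{eq:first},
\[
\hat\Delta\log\theta\leq\frac{\hat\Delta\theta}{\theta}\leq\|\ric\|_\infty+C_1-\frac{\beta s^2}{\theta(1+u)^2},\qquad
\hat\Delta\log(1+u)\leq\frac{\theta F}{1+u}\leq C_1.
\]
At a minimum point of $\theta(1+u)^2$, the Laplacian of its logarithm is non-negative. So at that point
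\[
\beta s^2\leq C_2\,\theta(1+u)^2,\qquad C_2=\|\ric\|_\infty+3C_1.
\]
If $s^2\geq1/2$ there, the minimum is at least $\beta/(2C_2)$. Otherwise $\theta^2>1/2$ there, and the minimum is at least $1/2$.
\end{proof}

\begin{lemma}\label{lem:exist}
For every $\tau\in(0,1]$ there is a smooth function $u_\tau\geq0$ on $N$ with
\[
\mc[u_\tau]=f(x,u_\tau)+\tau u_\tau.
\]
Moreover, $(1+|\nabla u_\tau|^2)^{-1/2}\geq c(1+u_\tau)^{-2}$ with $c>0$ independent of $\tau$.
\end{lemma}

\begin{proof}
We apply the continuity method to
\[
\mc[u]=F_\lambda(x,u):=\lambda f(x,u)+\tau u,\qquad\lambda\in[0,1],
\]
among functions $u>-1$. For $\lambda=0$, the function $u=0$ is a solution. Since $\partial_tF_\lambda\geq\tau$, the linearised operator is invertible on the closed manifold $N$. So the set of $\lambda$ for which there is a solution is open.

Let $u$ be a solution. At a minimum of $u$ we have $F_\lambda\geq0$. As $F_\lambda(x,0)\leq0$ and $F_\lambda$ is strictly increasing in $t$, this gives $u\geq0$. At a maximum we have $F_\lambda\leq0$, so $\tau u\leq\|h\|_\infty+1$ by \eqref{eq:f1}. Therefore $|F_\lambda|$ and $|\nabla_xF_\lambda|$ are bounded along the graph by a constant $C_1$ independent of $\lambda$ and $\tau$.

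Lemma \ref{lem:grad} with $\beta=\tau$ now gives a $C^1$ bound independent of $\lambda$. The interior H\"older estimate for the gradient \cite[Theorem 13.1]{GT} and Schauder theory bound all higher derivatives. So the set of such $\lambda$ is also closed, and we obtain $u_\tau$ at $\lambda=1$. For $\lambda=1$, by \eqref{eq:f2}, Lemma \ref{lem:grad} applies with $\beta=\varepsilon$. This gives the uniform estimate.
\end{proof}

\subsection{Blow-up inside the neck}

\begin{lemma}\label{lem:barrier}
We have $u_\tau\leq C_0+1$ on $K$, and $u_\tau\geq1/\tau$ on $N\setminus O$.
\end{lemma}

\begin{proof}
For $p\in N$, consider $\phi=-(r^2-d_p^2)^{1/2}$ on the closed ball of radius $r$ about $p$. It attains its minimum at $p$ and has infinite outward slope at the boundary. By \eqref{eq:C0}, in the open ball we have $\mc[\phi]=\frac1{2r}\Delta d_p^2\leq C_0$.

Let $p\in K$. Because of the infinite slope, $u_\tau-\phi$ attains its maximum at an interior point $x$. There $\mc[u_\tau]\leq\mc[\phi]\leq C_0$, so \eqref{eq:f1} gives $\min\{h(x),u_\tau(x)\}\leq C_0+1$. By \eqref{eq:hends}, $u_\tau(x)\leq C_0+1$. Finally,
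\[
u_\tau(p)\leq u_\tau(x)+\phi(p)-\phi(x)\leq u_\tau(x).
\]

Let $p\in N\setminus O$. Now $u_\tau+\phi$ attains its minimum at an interior point $x$, where $\mc[u_\tau]\geq-\mc[\phi]\geq-C_0$. By \eqref{eq:f1} and \eqref{eq:hends}, we have $f\leq-C_0-1$ at $x$. Hence $\tau u_\tau(x)\geq1$, and
\[
u_\tau(p)\geq u_\tau(x)+\phi(x)-\phi(p)\geq1/\tau.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:graph}]
By Lemma \ref{lem:exist}, the functions $v_\tau=(1+u_\tau)^{-1}$ take values in $(0,1]$ and satisfy $|\nabla v_\tau|\leq1/c$. Along a sequence $\tau\to0$, they converge uniformly to a continuous function $v$ on $N$. Put $\Omega=\{v>0\}$ and $u=v^{-1}-1$. Then $u$ is proper on $\Omega$, and Lemma \ref{lem:barrier} gives $K\subset\Omega\subset O$.

On compact subsets of $\Omega$, the $u_\tau$ are eventually bounded in $C^1$. The interior estimates used above show that they converge there smoothly. The equation and the gradient estimate pass to the limit.
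\end{proof}

\section{The metric on the infinite neck}\label{sec:metric}

The power of $\theta$ in $\tilde g=\theta^{2/(n-1)}\hat g$ is chosen so that the Ricci term in \eqref{eq:jacobi} cancels the one in the Gauss equation.

\begin{prop}\label{prop:curv}
If $\mc[u]=F(x,u)$ with $\partial_tF\geq0$, then
\[
\theta^{\frac2{n-1}}\,\scal_{\tilde g}\ \geq\ \scal_g+s\Big(\frac n{n-1}F^2-2|\nabla_xF|\Big).
\]
\end{prop}

\begin{proof}
Write $\tilde g=w^{4/(n-2)}\hat g$, where $w=\theta^{(n-2)/(2(n-1))}$. The conformal change formula gives
\[
\theta^{\frac2{n-1}}\scal_{\tilde g}=\scal_{\hat g}-\frac{4(n-1)}{n-2}\frac{\hat\Delta w}{w}
=\scal_{\hat g}-2\frac{\hat\Delta\theta}{\theta}+\frac n{n-1}|\hat\nabla\log\theta|^2.
\]
The Gauss equation is $\scal_{\hat g}=\scal_g-2\ric(\nu,\nu)+F^2-|\sff|^2$. Combining these with \eqref{eq:jacobi} and $\partial_tF\geq0$, we get
\begin{equation}\label{eq:main}
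\theta^{\frac2{n-1}}\scal_{\tilde g}\geq\scal_g+F^2+|\sff|^2+|\hat\nabla\log\theta|^2-2s|\nabla_xF|.
\end{equation}
This proves the claim where $s=0$. Where $s>0$, put $e=\hat\nabla u/s$ and $k=\sff(e,e)$. By \eqref{eq:first}, $|\hat\nabla\log\theta|^2\geq k^2s^2/\theta^2$. Also, $|\sff|^2\geq k^2+(F-k)^2/(n-1)$. Adding these and using the Cauchy--Schwarz inequality,
\[
|\sff|^2+|\hat\nabla\log\theta|^2\geq\frac{k^2}{\theta^2}+\frac{(F-k)^2}{n-1}\geq\frac{F^2}{n-1+\theta^2}.
\]
By \eqref{eq:main}, it remains to check that, with $y=\theta^2$,
\[
\frac{n+y}{n-1+y}\geq\frac n{n-1}\,s.
\]
This follows from $s\leq1-y/2$ and the identity
\[
(n-1)(n+y)-n(n-1+y)\Big(1-\frac y2\Big)=\Big(\frac{n(n-1)}2-1\Big)y+\frac n2y^2\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $\Omega$ and $u$ from Proposition \ref{prop:graph}. Since $\Omega\subset O$, we have $\scal_g\geq\sigma$ on $\Omega$. We apply Proposition \ref{prop:curv} with $F=f$. Where $\nabla_xf=0$, the right-hand side is at least $\sigma$. Elsewhere, \eqref{eq:f2}, \eqref{eq:f3} and \eqref{eq:h} give
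\[
\frac n{n-1}f^2-2|\nabla_xf|\geq\frac n{n-1}\big(h^2-4\varepsilon|h|\big)-2|\nabla h|\geq-\sigma_1-6\varepsilon\|h\|_\infty.
\]
Since $0\leq s\leq1$ and $0<\theta\leq1$, we conclude from \eqref{eq:eps} that $\scal_{\tilde g}\geq\sigma_2>0$.

Finally, as $n\geq3$,
\[
|du|_{\tilde g}=s\,\theta^{-\frac1{n-1}}\leq c^{-\frac1{n-1}}(1+u)^{\frac2{n-1}}\leq c^{-\frac1{n-1}}(1+u).
\]
So the proper function $\log(1+u)$ is $\tilde g$-Lipschitz, and $\tilde g$ is complete.
\end{proof}

\section{Locally finite surgery}\label{sec:surgery}

We call a surgery \emph{admissible} if it has codimension at least three. This includes adding a disjoint sphere. Thus the admissible surgeries on an $n$-manifold correspond to the $(n+1)$-dimensional handles of index at most $n-2$.

\subsection{Preserving completeness}
We use the surgery theorem \cite{GL80,SY79} in the form given by the Gromov--Lawson construction; see also \cite[\S3]{RS01}, and \cite{PY99} for the lower bound. Suppose that $\scal_g>\kappa>0$ on $X$, and that $X'$ is obtained by an admissible surgery along a sphere $S^k\subset X$. For a suitable thin tube $T$ around the sphere and any $\Lambda>0$, write
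\[
X'=(X\setminus\inte T)\ \cup\ (\partial T\times[0,\Lambda])\ \cup\ (D^{k+1}\times S^{n-k-1}).
\]
Then $X'$ has a metric with $\scal>\kappa$ that equals $g$ outside a prescribed neighbourhood of the sphere. The first two pieces carry the metric of a hypersurface in $X\times\RR$. In particular, the projection of the first piece to $X$ is $1$-Lipschitz, and the second piece is the Riemannian product of $(\partial T,g|_{\partial T})$ and $[0,\Lambda]$.

\begin{prop}\label{prop:surgery}
Suppose that $X$ has a metric with $\scal>\kappa>0$ and a proper Lipschitz function $\varphi\colon X\to[0,\infty)$. Let $\{X_i\}$ be a locally finite family of compact domains with disjoint interiors. Let $X'$ be obtained by finitely many successive admissible surgeries in the interior of each $X_i$. Then $X'$ also has a metric with $\scal>\kappa$ and a proper Lipschitz function.
\end{prop}

\begin{proof}
We may assume that $\varphi$ is $1$-Lipschitz. For one surgery, put $m=\min_{\partial T}\varphi$. Define $\varphi'$ to be $\varphi$ on the first piece, $m$ on the third piece, and
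\[
\varphi'(y,t)=m+(1-t/\Lambda)(\varphi(y)-m)
\]
on the cylinder. The local Lipschitz constant increases by at most $(\max_{\partial T}\varphi-m)/\Lambda$, and only on the cylinder. If the surgery adds a disjoint sphere, we make it small and round and set $\varphi'=\min_{X_i}\varphi$ on it.

Choose the lengths $\Lambda$ so that the increases within each block sum to at most $1$. The final function is then $2$-Lipschitz. Its minimum on the $i$th modified block is at least $\min_{X_i}\varphi$, which tends to infinity by local finiteness. So it is proper.
\end{proof}

\subsection{Bordisms and cores}
A map is a \emph{$\pi_1$-equivalence} if it is bijective on $\pi_0$ and an isomorphism on $\pi_1$ of each component. A connected manifold is \emph{totally non-spin} if $w_2$ is non-zero on some map from $S^2$. An inclusion $A\subset Z$ of codimension zero is \emph{full} if it is a $\pi_1$-equivalence and every totally non-spin component of $Z$ contains a totally non-spin component of $A$.

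Let $Z$ be a manifold with finitely many components, each with finitely presented fundamental group. A \emph{$Z$-structure} on a compact manifold $B$ is a map $F\colon B\to Z$ together with a stable isomorphism $TB\cong F^*TZ$. Compact domains in $Z$ have a tautological $Z$-structure. All bordisms below are relative to the boundary, and a bar denotes the opposite structure. We use two standard results.

\begin{itemize}
\item[(S)] Let $\dim B\geq5$, and suppose that each component of $Z$ receives a component of $B$ that is surjective on $\pi_1$. Then finitely many interior $0$- and $1$-surgeries, whose trace carries a $Z$-structure, make $F$ a $\pi_1$-equivalence \cite[Chapter 1]{Wal99}.
\item[(H)] Let $B$ be a connected $m$-dimensional cobordism such that $(B,\partial_-B)$ is $j$-connected, with $j\leq m-4$. Then $B$ has a handle decomposition on $\partial_-B$ with no handles of index at most $j$ \cite[Theorem 3]{Wal71}.
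\end{itemize}

The next lemma is the usual bordism principle; compare \cite{GL80,RS01}.

\begin{lemma}\label{lem:bordism}
Let $\dim Z=n\geq5$ and let $A\subset Z$ be a full compact domain. If $A'$ is $Z$-bordant to $A$, then $A$ is obtained from $A'$ by finitely many admissible surgeries in the interior, up to a diffeomorphism that is the identity on the boundary.
\end{lemma}

\begin{proof}
We may assume that $Z$ is connected. Let $B$ be the bordism. By (S), we may assume that $B\to Z$ is a $\pi_1$-equivalence, and hence so is $A\to B$. Then $\pi_2(B,A)$ is the cokernel of $\pi_2(A)\to\pi_2(B)$. It is isomorphic to $H_2(\widetilde B,\widetilde A)$, the first possibly non-zero homology group of a finite free $\ZZ[\pi_1A]$-complex, so it is finitely generated as a module.

Represent the generators by spheres in $B$. If $w_2(B)$ is non-zero on one of them, then $Z$ is totally non-spin, and so is $A$. Adding a sphere from $A$ then makes $w_2$ vanish on it, without changing its class in $\pi_2(B,A)$. Since $\dim B\geq6$, the generators are now represented by disjoint embedded spheres with trivial normal bundles, and surgery on them makes $(B,A)$ $2$-connected.

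By (H), $B$ is built from $A$ by handles of index at least $3$. Dually, it is built from $A'$ by handles of index at most $n-2$.
\end{proof}

Given an exhaustion $M_1\subset M_2\subset\cdots$ by compact domains with $M_i\subset\inte M_{i+1}$, we write $Y_i=\partial M_i$ and $A_i=M_{i+1}\setminus\inte M_i$.

\begin{definition}\label{def:core}
A non-empty compact subset $K$ of a connected open manifold $M$ is a \emph{core} if there is an exhaustion with $K\subset\inte M_1$ such that, for all $i$, the inclusion $Y_i\subset M\setminus K$ is a $\pi_1$-equivalence and the inclusion $A_i\subset M\setminus K$ is full.
\end{definition}

\begin{lemma}\label{lem:core}
Every connected open $1$-tame manifold has a core.
\end{lemma}

\begin{proof}
Take an exhaustion as in the definition of $1$-tameness. By van Kampen's theorem, for $k\geq j>i$ the inclusions of $Y_j$ and of $A_j\cup\dots\cup A_k$ into $M\setminus M_i$ are $\pi_1$-equivalences. In particular, $M$ has finitely many ends. Call an end \emph{bad} if each of its neighbourhoods contains a sphere on which $w_2\neq0$. For large $i$, the totally non-spin components of $M\setminus M_i$ are exactly those of the bad ends. Put $K=M_i$ for such an $i$. Then pass to a subsequence of the later domains, so that every annulus contains such a sphere in every bad end.
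\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

By Lemma \ref{lem:core}, it is enough to prove the following statement.

\begin{theorem}\label{thm:core}
Let $K$ be a core of $M^n$, with $n\geq5$. Suppose that, for some metric and some $R>L_n(\sigma)$, the set $N_R(K)$ is compact and has $\scal\geq\sigma$. Then $M$ admits a complete metric with $\scal\geq1$.
\end{theorem}

\begin{proof}
Take $\Omega$, $u$ and $\tilde g$ from Theorem \ref{thm:B}. Put $U=M\setminus K$, and let $\{M_i\}$ be as in Definition \ref{def:core}. The inclusions of $Y_i$ and $Y_{i+1}$ into $A_i$ are $\pi_1$-equivalences, since all three map to $U$ by $\pi_1$-equivalences. By van Kampen's theorem, so is each inclusion $M_i\subset M$. After discarding finitely many $M_i$, we may assume that $M_1\subset M$ is full and that $N_R(K)\subset\inte M_1$.

Exhaust $\Omega$ by regular sublevel sets $E_1\subset E_2\subset\cdots$ of $u$, with $K\subset\inte E_1$ and $E_i\subset\inte E_{i+1}$. Put
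\[
\Sigma_i=\partial E_i,\qquad P_i=E_{i+1}\setminus\inte E_i,\qquad D_i=M_i\setminus\inte E_i.
\]
Then $P_i$ and $D_i$ are compact domains in $U$, and $D_i$ is a cobordism from $\Sigma_i$ to $Y_i$.

\smallskip
\emph{Step 1: changing the cross-sections.} Since $Y_i\subset D_i$, we can apply (S). It gives a cobordism $C_i$ from $\Sigma_i$ to $Y_i$ that is $U$-bordant to $D_i$ and for which $C_i\to U$ is a $\pi_1$-equivalence. Then $Y_i\to C_i$ is a $\pi_1$-equivalence too. As $n\geq5$, applying (H) to each component shows that $C_i$ is built from $Y_i$ by handles of index at least $2$. Dually, it is built from $\Sigma_i$ by handles of index at most $n-2$.

Taking products with an interval, $C_i\times[-1,1]$ is built from $\Sigma_i\times[-1,1]$ by handles of the same indices. The rest of its boundary is $C_i\cup(Y_i\times[-1,1])\cup\overline C_i$. Therefore finitely many admissible surgeries in a collar of $\Sigma_i$ replace that collar by $C_i\cup_{Y_i}\overline C_i$. We do this for all $i$, in disjoint collars that are locally finite in $\Omega$. The result is
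\[
\Omega'=A_0'\cup_{Y_1}A_1'\cup_{Y_2}A_2'\cup\cdots,
\]
where
\[
A_0'=E_1\cup_{\Sigma_1}C_1,\qquad A_i'=\overline C_i\cup_{\Sigma_i}P_i\cup_{\Sigma_{i+1}}C_{i+1}\quad(i\geq1).
\]
By Proposition \ref{prop:surgery}, $\Omega'$ has a uniformly psc metric with a proper Lipschitz function.

\smallskip
\emph{Step 2: changing the blocks.} The block $A_0'$ is $M$-bordant to $E_1\cup D_1=M_1$. For $i\geq1$, we have
\[
P_i\cup D_{i+1}=M_{i+1}\setminus\inte E_i=D_i\cup A_i.
\]
Hence $A_i'$ is $U$-bordant to $\overline D_i\cup_{\Sigma_i}D_i\cup_{Y_i}A_i$. The product $D_i\times[0,1]$ is a $U$-bordism from $\overline D_i\cup_{\Sigma_i}D_i$ to $Y_i\times[0,1]$. So $A_i'$ is $U$-bordant to $A_i$.

The inclusions $M_1\subset M$ and $A_i\subset U$ are full. By Lemma \ref{lem:bordism}, finitely many admissible interior surgeries turn $A_0'$ into $M_1$ and each $A_i'$ into $A_i$, relative to the boundaries. Together they turn $\Omega'$ into
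\[
M_1\cup_{Y_1}A_1\cup_{Y_2}A_2\cup\cdots=M.
\]
By Proposition \ref{prop:surgery} again, $M$ has a uniformly psc metric with a proper Lipschitz function. This metric is complete, and after scaling it has $\scal\geq1$.
\end{proof}

\begin{remark}\label{rem:sharp}
The constant $L_n(\sigma)$ cannot be lowered. The manifold $M=\RR^2\times T^{n-2}$ has the core $D^2\times T^{n-2}$ and admits no complete uniformly psc metric \cite{GL83}. On $(0,2\pi/n)\times T^{n-1}$, the metric
\[
dt^2+\sin^{4/n}(nt/2)\,g_{\mathrm{flat}}
\]
has $\scal=n(n-1)$, and $L_n(n(n-1))=2\pi/n$. Fix a small $\eta>0$, and choose a product flat metric whose first circle has length $2\pi\lambda$ at $t=\eta$. Replace $\{t<\eta\}$ by the product of $T^{n-2}$ and a cap, smaller than a hemisphere, in the $2$-sphere of radius $2\lambda$. This piece has scalar curvature $1/(2\lambda^2)$ and boundary mean curvature $\sqrt3/(2\lambda)$. For small $\lambda$, the jump of mean curvature has the favourable sign, so the corner can be smoothed with $\scal>n(n-1)-\eta$ by a $C^0$-small change \cite{BH23}. The $R$-neighbourhood of the inserted piece is then compact for all $R<2\pi/n-2\eta$.
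\end{remark}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $V$ has a metric with $\scal\geq\sigma$ and a collar of width $R>L_n(\sigma)$, with complement $K$. Let $M=\inte V$, which is diffeomorphic to $Y$ minus a point. For $L_n(\sigma)<R'<R$, the set $N_{R'}(K)$ has distance at least $R-R'$ from $\partial V$, so it is compact in $M$.

The set $M\setminus K$ is homeomorphic to $S^{n-1}\times(0,1)$. It is therefore connected and simply connected, with $\pi_2=0$. Exhaust $M$ by the complements of thin smooth collars of $\partial V$. Then $Y_i\cong S^{n-1}$ and $A_i\cong S^{n-1}\times[0,1]$ are connected and simply connected, so $K$ is a core. By Theorem \ref{thm:core}, $Y$ minus a point admits a complete metric with $\scal\geq1$. This contradicts the hypothesis.
\end{proof}

\end{document}
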